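\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\VC}{VC}

\begin{document}

\title{On the minimum degree of families of bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-inclusion graph of a family of sets joins two members if they differ in exactly one element. Let $\delta(d)$ be the largest minimum degree that this graph can have for a finite family of VC-dimension at most $d$. A theorem of Haussler, Littlestone, and Warmuth gives $\delta(d)\le 2d$. Kuzmin and Warmuth conjectured that $\delta(d)=d$, which was disproved by Rubinstein, Bartlett, and Rubinstein. The best lower bound we know of in the literature is about $4d/3$.

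We determine $\delta(d)$ asymptotically by proving that $\delta(d)\ge 2d-5d^{2/3}$ for large $d$. So the factor $2$ cannot be improved. We also consider ground sets of a given size $n$. For large $n$, minimum degree at least $n-\varepsilon^{-2}$ is possible with VC-dimension about $(1/2+\varepsilon)n$, and minimum degree $n-1$ is possible with VC-dimension about $5n/6$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cF\subseteq 2^{[n]}$ be a non-empty family of sets. A set $S\subseteq[n]$ is \emph{shattered} by $\cF$ if the trace $\{F\cap S: F\in\cF\}$ consists of all subsets of $S$. The \emph{VC-dimension} $\VC(\cF)$ is the largest size of a shattered set. The \emph{one-inclusion graph} $G(\cF)$ has vertex set $\cF$, and $F$ is adjacent to $F'$ if $|F\triangle F'|=1$. In other words, it is the subgraph of the $n$-dimensional hypercube induced by $\cF$. We write $\delta(\cF)$ for its minimum degree.

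A small VC-dimension forces this graph to be sparse. Haussler, Littlestone, and Warmuth~\cite{HLW} proved that $G(\cF)$ has at most $\VC(\cF)\,|\cF|$ edges, and they based a prediction algorithm on this fact. The family of all sets of size at most $d$ shows that their bound is asymptotically sharp, since its average degree tends to $2d$ as $n$ grows. Its minimum degree, however, is only $d$. This leads to the following problem.

\begin{problem}\label{prob:main}
For $n\ge d\ge1$ let $\delta(n,d)$ be the maximum of $\delta(\cF)$ over all non-empty families $\cF\subseteq 2^{[n]}$ with $\VC(\cF)\le d$. How large is
$$\delta(d)=\max_{n\ge d}\delta(n,d)\,?$$
\end{problem}

Passing to a subfamily does not increase the VC-dimension. Hence $\delta(d)$ is also the least number such that every family of VC-dimension at most $d$ can be taken apart by repeatedly deleting a member of degree at most $\delta(d)$. Kuzmin and Warmuth~\cite{KW} studied this peeling process as a way of building sample compression schemes. Their \emph{minimum degree conjecture} states that $\delta(d)=d$.

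Rubinstein, Bartlett, and Rubinstein~\cite{RBR} disproved the conjecture. They also sharpened the bound on the number of edges (see Theorem~\ref{thm:density} below), and their result gives $\delta(d)\le 2d-1$. Later Chalopin, Chepoi, Moran, and Warmuth~\cite{CCMW} used a construction of Hall~\cite{Hall} to obtain a maximum family of VC-dimension $3$ without corners. Here a family is \emph{maximum} if it attains the Sauer--Shelah bound, and a \emph{corner} is a member lying in only one maximal subcube of the family. In this example every member lies in at least two subcubes of dimension $3$, so the minimum degree is at least $4$. Both the VC-dimension and the minimum degree are additive under Cartesian products. Together, these results give the following bounds, which are the best we are aware of.

\begin{theorem}[\cite{RBR,CCMW}]\label{thm:known}
For every $d\ge 1$ we have $\lfloor 4d/3\rfloor\le\delta(d)\le 2d-1$.
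\end{theorem}

Our main result shows that the upper bound is asymptotically correct. Thus the minimum degree conjecture fails by the largest possible factor.

\begin{theorem}[Main theorem]\label{thm:main}
For every sufficiently large $d$ we have
$$\delta(d)\ge\delta(2d,d)\ge 2d-5d^{2/3}.$$
In particular, $\delta(d)=(2-o(1))d$.
\end{theorem}

\begin{remark}
The algorithm in~\cite{HLW} uses that $G(\cF)$ has an orientation with all out-degrees at most $d=\VC(\cF)$. An acyclic orientation has a source, so Theorem~\ref{thm:main} shows that requiring the orientation to be acyclic can cost a factor of $2-o(1)$.

The minimum degree is also a lower bound for the recursive teaching dimension, which was recently shown to be as large as $\Omega(d^2)$ for some families (see, e.g.,~\cite{BCIM}). This gives no lower bound on $\delta(d)$, because a member may be hard to tell apart from the others without being adjacent to any of them.
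\end{remark}

One can also ask how close the minimum degree can come to the size of the ground set. The case $\delta(\cF)=n$ occurs only for $\cF=2^{[n]}$, and if $\delta(\cF)=n-o(n)$, then $\VC(\cF)\ge n/2-o(n)$ by Theorem~\ref{thm:known}. Our second result shows that slightly above this threshold a bounded number of missing neighbours suffices. It also gives the exact value of $\delta(n,d)$ in a linear range.

\begin{theorem}\label{thm:second}
\leavevmode
\begin{enumerate}
\item\label{it:eps} For every $\varepsilon\in(0,1/2)$, every sufficiently large $n$, and every $d$ with $(1/2+\varepsilon)n+1\le d\le n$, we have $\delta(n,d)\ge n-\varepsilon^{-2}$.
\item\label{it:exact} For every sufficiently large $n$ and every $d$ with $5n/6\le d<n$, we have $\delta(n,d)=n-1$.
\end{enumerate}
\end{theorem}

\subsection{Idea of the proof}

The usual examples of average degree close to $2d$ have $n$ much larger than $d$. We take $n$ slightly below $2d$ instead. The full cube $2^{[n]}$ then has the right degree, and we need to halve its VC-dimension while removing only few neighbours of each remaining member.

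To prevent a set $A$ from being shattered, it is enough to delete all sets with one particular trace on $A$. These sets form a subcube, and deleting it also takes care of every superset of $A$. We choose $t$-sets $A_1,\dots,A_M$ such that every set of size at least $n/2+t$ contains one of them. Such a set has density above $1/2$, so we can take $M$ much smaller than $2^t$. The $M$ subcubes to be deleted therefore make up a tiny part of $2^{[n]}$.

It remains to decide which trace to forbid on each $A_i$. If we always forbid the full trace, we obtain a hereditary family, and a maximal member of a hereditary family has degree at most the VC-dimension. So the subcubes have to be spread out. We call a subcube together with its neighbours a \emph{cluster}, and we place the clusters one at a time. Each set receives a weight that grows exponentially with the number of clusters already containing it, and each new cluster is put where its total weight is at most the average. In the end no set lies in more than $n^2/t^2$ clusters. The two losses, $t$ in the VC-dimension and $n^2/t^2$ in the degree, are balanced when $t$ is about $n^{2/3}$.

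\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\log$ denotes the logarithm to base $2$. A family on $[n]$ is also a family on $[n+1]$, with the same VC-dimension and the same one-inclusion graph. Hence $\delta(n,d)$ is non-decreasing in $n$.

The following result of Rubinstein, Bartlett, and Rubinstein is needed only for upper bounds.

\begin{theorem}[\cite{RBR}]\label{thm:density}
Let $n\ge d\ge1$ and let $\cF\subseteq2^{[n]}$ be non-empty with $\VC(\cF)\le d$. Then
$$\frac{|E(G(\cF))|}{|\cF|}\le\frac{n\sum_{i\le d-1}\binom{n-1}{i}}{\sum_{i\le d}\binom ni}<d.$$
\end{theorem}

For $P\subseteq A\subseteq[n]$ define the \emph{subcube} $Q(A,P)$ and the \emph{cluster} $N(A,P)$ by
\begin{align*}
Q(A,P)&=\{F\subseteq[n]: F\cap A=P\},\\
N(A,P)&=\{F\subseteq[n]: |(F\cap A)\triangle P|\le1\}.
\end{align*}
Describing a family by its forbidden traces, or equivalently by subcubes of its complement, is standard (see~\cite{Floyd,RBR}). The next lemma records what we need from this description.

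\begin{lemma}\label{lem:delete}
Let $P_i\subseteq A_i\subseteq[n]$ for $i\in[M]$, and suppose that every subset of $[n]$ lies in $N(A_i,P_i)$ for at most $s$ indices $i$. If
\begin{equation}\label{eq:family}
\cF=2^{[n]}\setminus\bigcup_{i\in[M]}Q(A_i,P_i)
\end{equation}
is non-empty, then
\begin{enumerate}
\item no set containing one of $A_1,\dots,A_M$ is shattered by $\cF$, and
\item $\delta(\cF)\ge n-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
No member of $\cF$ has trace $P_i$ on $A_i$, so $A_i$ is not shattered. Since subsets of shattered sets are shattered, the first part follows.

For the second part, fix $F\in\cF$ and let $x\in[n]$ satisfy $F\triangle\{x\}\notin\cF$. Choose $i$ with $F\triangle\{x\}\in Q(A_i,P_i)$. As $F\notin Q(A_i,P_i)$, we have $x\in A_i$ and
$$(F\cap A_i)\triangle P_i=\{x\}.$$
Thus $F\in N(A_i,P_i)$, and $x$ is determined by $F$ and $i$. So there are at most $s$ such elements $x$.
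\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We need two lemmas, one for choosing the sets $A_i$ and one for choosing the traces $P_i$. The first is the usual random construction of a covering system (see~\cite{ES}). What matters to us is the saving of $2^{-3t^2/(2n)}$ over $2^t$.

\begin{lemma}\label{lem:cover}
Let $n$ and $t$ be integers with $1\le t\le n/2$. There are $t$-sets $A_1,\dots,A_M\subseteq[n]$ with
$$M\le 2n\cdot 2^{\,t-3t^2/(2n)}$$
such that every $S\subseteq[n]$ with $|S|\ge n/2+t$ contains one of them.
\end{lemma}

\begin{proof}
Set $\rho=2^{-t+3t^2/(2n)}$ and note that $\rho\le1$. Fix $S$ with $|S|\ge n/2+t$. A uniformly random $t$-subset of $[n]$ is contained in $S$ with probability at least
$$\prod_{i=0}^{t-1}\frac{n/2+t-i}{n-i}
=2^{-t}\prod_{i=0}^{t-1}\Bigl(1+\frac{2t-i}{n-i}\Bigr)
\ge 2^{-t}\prod_{i=0}^{t-1}\Bigl(1+\frac{2t-i}{n}\Bigr).$$
We have $1+x\ge2^x$ for $0\le x\le1$, and $\sum_{i=0}^{t-1}(2t-i)\ge 3t^2/2$. Hence this probability is at least $\rho$.

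Now choose $M=\lceil n/\rho\rceil\le 2n/\rho$ random $t$-sets independently. The expected number of sets $S$ with $|S|\ge n/2+t$ that contain none of them is at most
$$2^n(1-\rho)^M\le 2^ne^{-n}<1.$$
So some choice has the required property.
\end{proof}

The second lemma says that clusters of small total size can be placed with little overlap, whatever the sets $A_i$ are. Its proof uses exponential weights in the manner of Erd\H os and Selfridge~\cite{ESel} and Raghavan~\cite{Rag}.

\begin{lemma}\label{lem:weight}
Let $A_1,\dots,A_M\subseteq[n]$ be $t$-sets, and let $0<a\le n/4$ satisfy
\begin{equation}\label{eq:small}
M(t+1)2^{-t}\le2^{-a}.
\end{equation}
Then there are sets $P_i\subseteq A_i$ such that every $F\subseteq[n]$ lies in $N(A_i,P_i)$ for at most $n/a$ indices $i$.
\end{lemma}

\begin{proof}
Put $z=2^{a+1}$. We choose $P_1,\dots,P_M$ in this order. Once $P_1,\dots,P_j$ are chosen, let $r_j(F)$ be the number of $i\le j$ with $F\in N(A_i,P_i)$. Define the weight of $F$ and the total weight by
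$$w_j(F)=z^{r_j(F)}\qquad\text{and}\qquad W_j=\sum_{F\subseteq[n]}w_j(F).$$
In particular, $W_0=2^n$.

Suppose that $P_1,\dots,P_{j-1}$ have been chosen. Every $F\subseteq[n]$ lies in $N(A_j,P)$ for exactly $t+1$ of the $2^t$ sets $P\subseteq A_j$. By averaging, we can choose $P_j\subseteq A_j$ with
$$\sum_{F\in N(A_j,P_j)}w_{j-1}(F)\le(t+1)2^{-t}\,W_{j-1}.$$
This choice multiplies the weights inside the cluster by $z$ and leaves all other weights unchanged. Therefore
$$W_j\le\bigl(1+(z-1)(t+1)2^{-t}\bigr)W_{j-1}\le\exp\bigl(z(t+1)2^{-t}\bigr)W_{j-1}.$$
After $M$ steps, \eqref{eq:small} gives
\begin{equation}\label{eq:total}
W_M\le 2^n\exp\bigl(z\,2^{-a}\bigr)=e^2\,2^n<2^{n+3}.
\end{equation}

Suppose that some $F$ has $r=r_M(F)>n/a$. Then $ar>n$, and $r>4$ because $a\le n/4$. Hence $w_M(F)=2^{ar+r}>2^{n+4}$, which contradicts~\eqref{eq:total}.
\end{proof}

Together, the two lemmas give a trade-off between the VC-dimension and the minimum degree.

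\begin{lemma}\label{lem:tradeoff}
Let $n\ge2$ and $t$ be integers with $\sqrt{6n\log n}\le t\le n/2$. Then there is a family $\cF\subseteq2^{[n]}$ with
$$|\cF|\ge\bigl(1-2^{-t^2/n}\bigr)2^n,\qquad \VC(\cF)<\frac n2+t,\qquad\text{and}\qquad\delta(\cF)\ge n-\frac{n^2}{t^2}.$$
\end{lemma}

\begin{proof}
Set $a=t^2/n$, so that $6\log n\le a\le n/4$. Let $A_1,\dots,A_M$ be given by Lemma~\ref{lem:cover}. Since $t+1\le n$ and $2^{a/2}\ge n^3\ge2n^2$, we have
$$M(t+1)2^{-t}\le 2n^2\,2^{-3a/2}\le2^{-a}.$$
Thus Lemma~\ref{lem:weight} provides sets $P_i\subseteq A_i$ such that every subset of $[n]$ lies in $N(A_i,P_i)$ for at most $n/a=n^2/t^2$ indices $i$. Define $\cF$ by~\eqref{eq:family}. The number of deleted sets is at most $M2^{n-t}\le2^{n-a}$. This gives the bound on $|\cF|$ and shows that $\cF$ is non-empty.

Every set of size at least $n/2+t$ contains some $A_i$. So the bounds on $\VC(\cF)$ and $\delta(\cF)$ follow from Lemma~\ref{lem:delete}.
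\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d$ be large and set
$$t=\bigl\lceil(2d)^{2/3}\bigr\rceil\qquad\text{and}\qquad n=2(d-t).$$
For large $d$ we have $t\le n/2$ and $t^2\ge n^{4/3}\ge6n\log n$. Hence Lemma~\ref{lem:tradeoff} yields a family $\cF$ on $n\le2d$ elements with $\VC(\cF)<n/2+t=d$ and
$$\delta(\cF)\ge 2d-2t-\frac{(2d)^2}{t^2}\ge 2d-3(2d)^{2/3}-2.$$
Since $3\cdot2^{2/3}<4.8$, the right-hand side is at least $2d-5d^{2/3}$ for large $d$. The asymptotic formula follows because $\delta(d)<2d$ by Theorem~\ref{thm:density}.
\end{proof}

\section{Proof of Theorem~\ref{thm:second}}

The first part is another instance of Lemma~\ref{lem:tradeoff}. For the second part we need pairwise disjoint clusters, and we find them greedily.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
\eqref{it:eps}: Let $t=\lceil\varepsilon n\rceil$. For large $n$ we have $\sqrt{6n\log n}\le t\le n/2$. The family given by Lemma~\ref{lem:tradeoff} has VC-dimension less than $n/2+t\le d$ and minimum degree at least $n-n^2/t^2\ge n-\varepsilon^{-2}$.

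\eqref{it:exact}: The hypercube is connected, so the only non-empty family of minimum degree $n$ is $2^{[n]}$. Its VC-dimension is $n>d$, and hence $\delta(n,d)\le n-1$.

For the lower bound let $k=n-d-1$, so that $0\le k\le n/6$. Let $A_1,\dots,A_M$ be all $(d+1)$-subsets of $[n]$. The binomial theorem gives $\binom nk5^{-k}\le(6/5)^n$, and so
$$M=\binom nk\le\Bigl(\frac65\cdot5^{1/6}\Bigr)^n<1.57^n.$$
We choose sets $P_j\subseteq A_j$ one at a time such that
\begin{equation}\label{eq:far}
|(P_i\triangle P_j)\cap A_i\cap A_j|\ge3\qquad\text{for all }i<j.
\end{equation}
Suppose that $P_1,\dots,P_{j-1}$ have been chosen, and let $P_j$ be a uniformly random subset of $A_j$. For $i<j$ put $r=|A_i\cap A_j|$, and note that $r\ge n-2k\ge2n/3$. The inequality in~\eqref{eq:far} fails for this $i$ with probability
$$\Bigl(1+r+\binom r2\Bigr)2^{-r}\le n^22^{-2n/3}<n^2\,1.58^{-n}.$$
For large $n$ we have $Mn^2\,1.58^{-n}<1$, so a suitable $P_j$ exists.

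If some set belonged to both $N(A_i,P_i)$ and $N(A_j,P_j)$, then $P_i$ and $P_j$ would differ in at most two elements of $A_i\cap A_j$. Thus, by~\eqref{eq:far}, the clusters are pairwise disjoint. The family $\cF$ defined by~\eqref{eq:family} therefore contains $N(A_1,P_1)\setminus Q(A_1,P_1)$ and is non-empty. Lemma~\ref{lem:delete} with $s=1$ now gives $\VC(\cF)\le d$ and $\delta(\cF)\ge n-1$.
\end{proof}

\section{Further Remarks and Open Problems}

Theorem~\ref{thm:main} determines the leading term of $\delta(d)$, but not its exact value. On ground sets of the size used here, an error term that is a power of $d$ cannot be avoided. Indeed, for $n=2d$ the bound in Theorem~\ref{thm:density} equals $d/(1+b)$, where $b=\binom{2d}{d}4^{-d}\ge1/(2\sqrt d)$. Hence, for large $d$,
$$\tfrac23\,d^{1/2}\le 2d-\delta(2d,d)\le5d^{2/3}.$$
On much larger ground sets the average degree can be arbitrarily close to $2d$, so counting edges gives nothing beyond $\delta(d)\le2d-1$.

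\begin{problem}
Determine the order of magnitude of $2d-\delta(d)$. In particular, does it tend to infinity with $d$?
\end{problem}

For a fixed integer $s\ge1$, let $\gamma_s$ be the infimum of all $\gamma\le1$ such that $\delta(n,\lceil\gamma n\rceil)\ge n-s$ for all large $n$. Theorems~\ref{thm:density} and~\ref{thm:second} give
$$\frac12\le\gamma_s\le\min\Bigl\{\frac56,\ \frac12+\frac1{\sqrt s}\Bigr\}.$$
We have not tried to optimise the constant $5/6$.

\begin{problem}
Is $\gamma_s>1/2$ for every $s$? If so, is $\gamma_s-1/2$ of order $s^{-1/2}$?
\end{problem}

Finally, the peeling process of Kuzmin and Warmuth was designed for maximum families. Our argument does not show that the families constructed above are contained in maximum families of almost the same VC-dimension, so the following remains open.

\begin{problem}
Are there maximum families of VC-dimension $d$ that contain a subfamily of minimum degree $(2-o(1))d$?
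\end{problem}

\end{document}
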